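\documentclass{article}
\usepackage{latexsym,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{{\cal W}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Maps close to identity and the optimal number of iterations in the Ruelle-Takens problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every orientation-preserving diffeomorphism $F$ of the ball $B^n$, $n\geq2$, is known to be a rescaled iterate $g^m$ of a map $g$ which is $\delta$-close to identity in $C^r$. We determine how large $m$ has to be. If $F\in C^{r+\alpha}$ with $\alpha>0$, then $F$ is obtained exactly, by an affine rescaling, with $m=O(\delta^{-1}\ln\delta^{-1})$. We also show that rescaled iterates of real-analytic maps, $\delta$-close to identity in an arbitrarily large complex ball, approximate every $F$, with $m=O(\delta^{-2})$. Both orders are optimal (the first one for all $r\geq2$) as soon as $F$ has a non-degenerate periodic orbit of period at least two. The first result is false for $\alpha=0$, $r\geq2$, and in the second one approximation cannot be replaced by equality.
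\end{abstract}

\section{Ruelle-Takens problem and the number of iterations}

The question of which dynamics can be found near the identity map goes back to the work of Ruelle and Takens on turbulence \cite{RT}. They cut a given diffeomorphism into many factors close to identity and place small copies of the factors along a periodic orbit. The resulting perturbation is small only in a smoothness bounded by the dimension. Newhouse, Ruelle and Takens \cite{NRT} reached any smoothness by using one more dimension, and Fayad and Saprykina \cite{FS} refined the original method to get $C^n$-small conservative perturbations of the $n$-dimensional ball. Turaev \cite{T} proved that, for every $r$ and $n\geq2$, a $C^r$-generic orientation-preserving diffeomorphism of the unit ball $B^n$ into $\R^n$ is a rescaled iterate of an $n$-dimensional map arbitrarily $C^r$-close to identity. Berger, Gourmelon and Helfter \cite{BGH} then removed the genericity assumption.

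These theorems do not say how long one has to iterate before the prescribed dynamics appears, and their proofs use localized perturbations, which are not available for analytic maps. The analytic question is stated in \cite{BGH} as an open problem of Turaev. As for the time, an informal argument in \cite{T}, based on averaging, suggests that a $\delta$-close to identity map needs more than any power of $1/\delta$ iterations to behave differently from a flow. We show that\\
{\em the number of iterations needed to produce arbitrary $n$-dimensional dynamics is of order $\delta^{-1}\ln\delta^{-1}$ in the class $C^r$, $2\leq r<\infty$, and of order $\delta^{-2}$ in the analytic class.}

We use the terminology of \cite{T}. Throughout, $n\geq2$, $r$ is a positive integer, and $D=\{z\in\R^n:|z|\leq2\}$; any other ball is reduced to this one by a similarity. The $C^r$-norm is the largest of the suprema of the Euclidean operator norms of the derivatives of order $\leq r$. If $g$ is a diffeomorphism of $D$ and $\psi$ is a diffeomorphism of $\R^n$ with $\psi(B^n)\subset D$, then
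$$g_{m,\psi}=\psi^{-1}\circ g^m\circ\psi|_{B^n}$$
is a {\em renormalized iteration} of $g$. We call it an {\em affine return map} if, in addition, $\psi$ is affine and the sets $g^j(\psi(B^n))$, $0\leq j<m$, are pairwise disjoint.

\begin{theorem}\label{t1}
Let $F:B^n\to\R^n$ be an orientation-preserving $C^r$-diffeomorphism onto its image. For every small $\delta>0$ there is a $C^r$-diffeomorphism $g$ of $\R^n$, equal to identity outside $D$, such that $\|g-id\|_{C^r}\leq\delta$ and $F$ is equal to an affine return map $g_{m,\psi}$. If $F\in C^{r+\alpha}$ for some $\alpha\in(0,1)$, then one can take
\begin{equation}\label{up}
m\leq C\,\delta^{-1}\ln\delta^{-1},
\end{equation}
with $C$ independent of $\delta$. If $F\in C^\infty$, then also $g\in C^\infty$.
\end{theorem}

Without (\ref{up}), this is the result of \cite{BGH} for the ball, which we obtain along the way. The estimate is new. It is only a logarithm larger than the time such a map $g$ needs to move a point by a distance of order one.

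For $R>2$ denote $D_R=\{z\in\C^n:|z|<R\}$.

\begin{theorem}\label{t2}
Let $F:B^n\to\R^n$ be an orientation-preserving real-analytic diffeomorphism onto its image. There is a complex neighborhood $U$ of $B^n$ with the following property. Given $R>2$ and $\eps>0$, there is $C$ such that for every small $\delta>0$ one can find a real-analytic diffeomorphism $g$ of $D$, holomorphic in $D_R$, and an affine return map $g_{m,\psi}$, holomorphic in $U$, such that
$$\sup_{D_R}|g-id|\leq\delta,\qquad \sup_U|g_{m,\psi}-F|<\eps,\qquad m\leq C\delta^{-2}.$$
\end{theorem}

Thus, renormalized iterations of analytic maps close to identity are dense, both in the analytic and in the $C^r$-topology. This answers Turaev's question for diffeomorphisms of $B^n$ into $\R^n$, the setting of \cite{T}. (When $F(B^n)=B^n$, we do not claim that $g_{m,\psi}$ also preserves $B^n$.)

Neither estimate can be improved, even if non-linear $\psi$ and overlapping iterates are allowed, and even if $F$ is only to be approximated.

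\begin{theorem}\label{t3}
Let $F$ have, in the interior of $B^n$, a periodic orbit of least period $k\geq2$ with no multiplier equal to $1$. There is a $C^1$-neighborhood $\cal U$ of $F$ such that the following holds for all diffeomorphisms $g$ of $D$ and all renormalized iterations $g_{m,\psi}\in\cal U$.\\
{\rm(a)} If $r\geq2$ and $\|g-id\|_{C^r}\leq\delta<\delta_0(F,r)$, then $m\geq\frac{r-1}{(n+2)k}\,\delta^{-1}\ln\delta^{-1}$.\\
{\rm(b)} If $g$ is holomorphic in $D_R$ and $\sup_{D_R}|g-id|\leq\delta<\delta_0(F,R)$, then $m\geq c\,\delta^{-2}$, where $c=c(n,k,R)>0$.
\end{theorem}

The assumption holds, for example, for every map with a horseshoe. Some assumption is needed, since the time-one map of a flow is the $m$-th iterate of a map $O(1/m)$-close to identity.

It is natural to ask whether (\ref{up}) holds for all $F\in C^r$, and whether one can take $\eps=0$ in Theorem \ref{t2}. Both answers are negative.

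\begin{theorem}\label{t4}
{\rm(a)} Let $r\geq2$. Let $M(\delta)\geq1$ be any function if $r>n$, and any function with $M(\delta)=o(\delta^{-n/(n+1-r)})$ if $r\leq n$. For a $C^r$-generic orientation-preserving $F$ there are arbitrarily small $\delta$ for which $F$ is not an affine return map $g_{m,\psi}$ with $\|g-id\|_{C^r}\leq\delta$ and $m\leq M(\delta)$.\\
{\rm(b)} For every $R>2$ there is an orientation-preserving real-analytic diffeomorphism $F:B^n\to\R^n$ which is not equal to $g_{m,\psi}$ for any $m$, any affine $\psi$, and any diffeomorphism $g$ of $D$ holomorphic in $D_R$.
\end{theorem}

So, for $r>n$, an arbitrarily small H\"older gain in the regularity of $F$ separates the estimate (\ref{up}) from the absence of any estimate. We prove Theorem \ref{t4} for affine rescalings only, and we do not determine the best constants in Theorems \ref{t1} and \ref{t2}.

Let us explain where the two orders come from. As in \cite{T,BGH}, a tiny perturbation is turned into a shear of size one by squeezing the ball in one direction before the perturbation and stretching it back afterwards. Squeezing by a factor $\ell$ takes $\delta^{-1}\ln\ell^{-1}$ iterations. The perturbation has to distinguish points at distance $\delta$, so $\ell$ is a power of $\delta$ in the smooth case and $e^{-C/\delta}$ in the analytic case. To get $F$ exactly, we first have to approximate it with an error which is a power of $\delta$, and (\ref{up}) leaves time only for a bounded number of shears. The main step (Section \ref{sapp}) is therefore an approximation theorem in which the number of factors does not depend on the accuracy and their size grows only polynomially. Theorem \ref{t1} is deduced from it in Section \ref{s1}. Sections \ref{s2}--\ref{s4} are independent of these two and of each other.

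\section{An approximation theorem}\label{sapp}

In this section maps and numbers depend on a parameter $\eps>0$, not necessarily continuously. Inequalities are meant for all sufficiently small $\eps$, and {\em fixed} means independent of $\eps$. For a positive integer $a$, let $\|f\|_a$ be the $C^a$-norm of $f$ on the ball of radius $\eps^{-a}$ about the origin. As in Colombeau's theory of generalized functions, we call a $C^\infty$ map $f$ of Euclidean spaces {\em moderate} if for every $a$ there is $b$ with $\|f\|_a\leq\eps^{-b}$. Derivatives and compositions of moderate maps are moderate.

A {\em letter} is a map of $\R^n$ which changes just one coordinate, in one of three ways:
\begin{itemize}
\item a shear $x_i\mapsto x_i+h$, where $h$ is a moderate function of the other coordinates;
\item a dilation $x_i\mapsto\lambda x_i$, where $\lambda>0$ and $\lambda^{\pm1}$ are moderate constants;
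\item $x_i\mapsto e(x_i)$, where $e$ is a fixed increasing $C^\infty$-diffeomorphism of $\R$. This letter is regarded as defined only for $x_i$ in a fixed compact interval.
\end{itemize}
A {\em word} is a composition of a fixed number of letters. Let $\W$ be the class of moderate maps $f:\R^n\to\R^n$ such that for every $a$ there is a word $W$, defined on the ball of radius $\eps^{-a}$, with $\|f-W\|_a\leq\eps^a$.

The class $\W$ is closed: a moderate map which can be approximated in this sense by elements of $\W$ belongs to $\W$. It is also closed under composition. Indeed, let $f,\tilde f\in\W$ and choose words with $\|f-W\|_{a'},\|\tilde f-\tilde W\|_{a'}\leq\eps^{a'}$, where $a'$ is large compared to $a$. Then $\|W\|_a\leq\|f\|_a+1$, and the chain rule applied to
$$\tilde f\circ f-\tilde W\circ W=(\tilde f\circ f-\tilde f\circ W)+(\tilde f-\tilde W)\circ W$$
bounds the norm $\|\cdot\|_a$ of this difference by $\eps^{a'-b}$, with $b$ independent of $a'$.

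Call a moderate function $p:\R\to\R$ {\em regular} if $p'$ lies between two fixed positive constants. The inverse of a regular function is regular.

\begin{lemma}\label{l1}
If $p$ is regular, then the map $x_n\mapsto p(x_n)$ belongs to $\W$.
\end{lemma}

{\em Proof}. Only the coordinates $x=x_1$ and $y=x_n$ are involved. Let $L=\eps^{-a}$. For $|x|\leq L$, perform successively the following operations on $x$: divide by $L$, add $2$, take the logarithm, add $\ln p'(y)$, exponentiate, subtract $2p'(y)$, multiply by $L$. The logarithm and the exponential are applied on fixed compact intervals, so this is a word. Hence $(x,y)\mapsto(p'(y)x,y)$ belongs to $\W$.

Next, let $\eta=\eps^l$ and apply successively
$$x\mapsto\eta x,\quad x\mapsto x+y,\quad y\mapsto y+p(x)-x,\quad x\mapsto x-p^{-1}(y),\quad x\mapsto x/\eta .$$
With $s=y+\eta x$, the result is
$$\bar x=x\int_0^1(p^{-1})'(p(s)-\tau\eta x)\,d\tau,\qquad \bar y=p(s)-\eta x .$$
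This expression is moderate as a function of $(x,y,\eta)$, and it equals $(x/p'(y),p(y))$ at $\eta=0$. Since $l$ is arbitrary, the latter map belongs to $\W$. The composition of the two maps is $(x,p(y))$. ~$\Box$

\medskip
The next lemma passes from functions of one variable to functions of $n$ variables. We use a bounded number of families of disjoint small cells and enumerate the cells of a family along one axis. This idea comes from Kolmogorov's superposition theorem \cite{K}. Here it is combined with a commutator identity and with Taylor expansions, in order to control derivatives.

\begin{lemma}\label{l2}
Let $P(x,y)=(x,P_x(y))$, $x\in\R^{n-1}$, $y\in\R$, be moderate and equal to identity outside a fixed cube, and let $\partial_yP_x$ lie between two fixed positive constants. Then $P\in\W$.
\end{lemma}

{\em Proof}. Fix $a$ and put $L=3\eps^{-a}$. The construction depends on an integer $k$ and on $\eta=\eps^l$, which are chosen at the end.

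{\em Local models.} For $z,\xi\in\R^{n-1}$ we construct a diffeomorphism $\Pi_{z,\xi}$ of the line with the same Taylor polynomial of degree $k$ in $\xi$, at $\xi=0$, as $P_{z+\xi}$. It will be a composition of a fixed number of factors of two kinds: translations by $\pm\Lambda\xi^\beta$, where $\Lambda$ is a moderate constant and $\beta$ a multi-index, and maps $y\mapsto p_z(y)$ which are moderate in $(z,y)$, regular uniformly in $z$, and have $p_z'=1$ outside a fixed interval.

In degree zero take $\Pi_{z,\xi}=P_z$. Suppose that, for some $j\geq1$,
$$\Pi_{z,\xi}^{-1}\circ P_{z+\xi}(y)=y+\sum_{|\beta|=j}\xi^\beta Y_\beta(z,y)+O(|\xi|^{j+1}),$$
and that $\Pi_{z,\xi}(y)=y$ whenever $(z,y)$ is outside the cube and $\xi$ is sufficiently small. Then the $Y_\beta$ are moderate and vanish outside the cube. For each $\beta$ take a moderate $\Lambda\geq1+2\sup|Y_\beta|$ and put
$$p_z(y)=\int_0^y\frac{\Lambda\,ds}{\Lambda+Y_\beta(z,s)} .$$
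Both $p_z$ and $p_z^{-1}$ are factors of the second kind, and
$$p_z^{-1}(p_z(y)+\Lambda\xi^\beta)-\Lambda\xi^\beta=y+\xi^\beta Y_\beta(z,y)+O(|\xi|^{2j}).$$
The left-hand side equals $y$ for $(z,y)$ outside the cube and small $\xi$. Composing $\Pi_{z,\xi}$ on the right with these maps, for all $|\beta|=j$, completes the induction step. Note that $\Pi_{z,\xi}^{\pm1}(y)$ are moderate in $(z,\xi,y)$ and do not depend on $\eta$.

{\em Applying many models at once.} Consider the points $z\in\eta\Z^{n-1}$ with $|z|\leq L$, and the cells $Q_z=z+[-\eta,\eta]^{n-1}$. Split them into $5^{n-1}$ classes according to the residue of $z/\eta$ modulo $5$. We claim that for every class $c$ there is a diffeomorphism $\Pi_c$ which preserves $x$, such that $\Pi_c^{\pm1}\in\W$ and
\begin{equation}\label{pic}
\Pi_c^{\pm1}(x,y)=(x,\Pi_{z,x-z}^{\pm1}(y))\quad\mbox{for }z\in c,\ x\in Q_z,\ |y|\leq2L .
\end{equation}
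It is enough to realize each factor in this way for $|y|\leq M$, where the moderate number $M\geq L$ bounds all intermediate values of $y$. The doubled cells of one class are disjoint. So, by means of cut-off functions, any uniformly moderate functions of $x$, one for each cell of the class, can be joined into one moderate function. This realizes the translations by $\pm\Lambda(x-z)^\beta$ as shears.

For a factor $p_z$, enumerate the points of $c$ as $z_1,\dots,z_J$; the number $J$ is moderate. Define a regular function $p$ by $p(0)=0$, $p'(y+3Mj)=p'_{z_j}(y)$ for $|y|\leq M$, and $p'=1$ elsewhere. Then $p_{z_j}(y)=p(y+3Mj)-d_j$ for $|y|\leq M$, with uniformly moderate constants $d_j$. Thus the factor is realized by a shear which adds $3Mj$ over $Q_{z_j}$, then $p$, then a shear which subtracts $d_j$ over $Q_{z_j}$. The claim follows from Lemma \ref{l1}.

{\em Gluing.} Let $T(x,y)=(x,y+L)$. Take a fixed smooth $\chi\geq0$, supported in $(-1,1)^{n-1}$, whose integer translates sum to $1$, and let $S_c$ be the shear $y\mapsto y+L\sum_{z\in c}\chi((x-z)/\eta)$. Over $|x|\leq\eps^{-a}$ the product of the $S_c$ is $T$. Since $T^{-1}$ moves the ball of radius $\eps^{-a}$ off the support of $P$, on this ball we have
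\begin{equation}\label{comm}
P=P\,T\,P^{-1}\,T^{-1}=\Big(\prod_c P\,S_c\,P^{-1}\Big)\,T^{-1}.
\end{equation}
Replace every $PS_cP^{-1}$ here by $\Pi_cS_c\Pi_c^{-1}$. We get a map $\tilde P\in\W$. Outside the cells of the class $c$ both of these factors are the identity. Over these cells, for $|y|\leq2L$, Taylor's formula and (\ref{pic}) bound the $C^a$-norm of $\Pi_c^{\pm1}-P^{\pm1}$ by $\eps^{-b}\eta^{k+1-a}$, where $b$ does not depend on $l$. For $k\geq a$ and large $l$, all intermediate values of $y$ in both products satisfy $|y|\leq2L$. The derivatives of $S_c$ of order $\leq a+1$ are $O(L\eta^{-a-1})$. Hence, by the chain rule,
$$\|\tilde P-P\|_a\leq\eps^{-b'}\eta^{k-d},$$
where $d\geq a$ depends only on $a$ and $n$, and $b'$ does not depend on $l$. Take $k=d+1$, and then $l$ large. We obtain $\|\tilde P-P\|_a\leq\eps^a$. As $\W$ is closed, $P\in\W$. ~$\Box$

\begin{theorem}\label{t5}
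Let $F:B^n\to\R^n$ be an orientation-preserving $C^r$-diffeomorphism onto its image. There are fixed numbers $q,b,\varrho$ and a function $\omega(\eps)\to0$ such that, for all small $\eps$,
\begin{equation}\label{dec}
F=G_q\circ\dots\circ G_1\quad\mbox{on }B^n,
\end{equation}
the sets $G_j\circ\dots\circ G_1(B^n)$, $0\leq j\leq q$, lie in $[-\varrho,\varrho]^n$, and each $G_j$ is of one of the following types:\\
{\rm(i)} a fixed map $x_1\mapsto x_1\pm x_n$, or $x_i\mapsto e(x_i)$ with $i\geq2$ and $e$ a fixed increasing $C^\infty$-diffeomorphism of $\R$;\\
{\rm(ii)} a dilation $x_i\mapsto\lambda x_i$ with $i\geq2$ and $|\ln\lambda|\leq b\ln\eps^{-1}$;\\
{\rm(iii)} a map $id+v$, with $v$ supported in $[-2\varrho,2\varrho]^n$ and $\|v\|_{C^r}\leq\omega(\eps)$.\\
If $F\in C^{r+\alpha}$, then $\omega(\eps)=O(\eps^\alpha)$. If $F\in C^\infty$, then all $G_j$ are $C^\infty$.
\end{theorem}

{\em Proof}. Extend $F$, with the same regularity, to a slightly larger ball, and approximate it there in $C^1$ by a $C^\infty$ embedding $F_0$. By the disc theorem \cite[Ch.~8]{H}, an orientation-preserving smooth embedding of a ball into $\R^n$ is the restriction of the final map of a compactly supported smooth isotopy of $\R^n$ starting at the identity. Extend $F_0$ in this way. Cutting off $F_0^{-1}\circ F-id$, we extend $F|_{B^n}$ to $\R^n$ as $F=F_0\circ(id+w)$, where $w$ has compact support, is as regular as $F$, and $\|Dw\|\leq1/4$. Let $w_\eps$ be the mollification of $w$ at the scale $\eps$, and $F_\eps=F_0\circ(id+w_\eps)$. This map is moderate. The norm $\|F_\eps-F\|_{C^r}$ tends to zero, and it is $O(\eps^\alpha)$ if $F\in C^{r+\alpha}$.

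By subdividing the isotopy, we write $F_\eps$ as a product of a fixed number of moderate maps $f=(f^1,\dots,f^n)$, equal to identity outside a fixed cube, with $\|Df-I\|\leq1/4$. For such $f$, the maps $f_{(i)}=(f^1,\dots,f^i,x_{i+1},\dots,x_n)$ are diffeomorphisms. The map $f_{(i)}\circ f_{(i-1)}^{-1}$ changes only the $i$-th coordinate and satisfies the assumptions of Lemma \ref{l2}, up to the numbering of coordinates. Therefore $F_\eps\in\W$.

Choose a word $W$ which is $\eps$-close to $F_\eps$ in $C^r$ on $2B^n$. On a fixed neighborhood of $F(B^n)$, the $C^r$-norm of $F\circ W^{-1}-id=(F-W)\circ W^{-1}$ is at most $\omega(\eps):=C(\eps+\|F_\eps-F\|_{C^r})$. After a cut-off, and with a larger $C$, this gives the last factor $G_q$, of type (iii). It remains to rewrite $W|_{B^n}$.

First we make the intermediate images of $B^n$ bounded. They lie in a ball of some moderate radius $L\geq1$. Conjugate every letter by the homothety $x\mapsto x/L$, and put this homothety at the beginning of the word and its inverse at the end, each as a product of $n$ dilations. Shears and dilations remain shears and dilations. A letter $e$ becomes $x_i\mapsto e(Lx_i)/L$. This is a product of three letters, whose intermediate images are bounded because $Lx_i$ lies in a fixed interval.

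Next, a letter which changes $x_1$ is conjugate to a letter which changes $x_n$ by the rotation $(x_1,x_n)\mapsto(-x_n,x_1)$. The rotation is the product of the shears $x_1\mapsto x_1-x_n$, $x_n\mapsto x_n+x_1$, $x_1\mapsto x_1-x_n$. So we may assume that $x_1$ is changed only by maps of type (i). Finally, write each shear $x_i\mapsto x_i+h$, $i\geq2$, as the dilation of $x_i$ by $\eps^l$, followed by $x_i\mapsto x_i+\eps^lh$, followed by the dilation by $\eps^{-l}$. The intermediate images stay in a fixed cube $[-\varrho,\varrho]^n$. For $l$ large, the middle factor, cut off outside this cube, is of type (iii). ~$\Box$

\section{Proof of Theorem \ref{t1}}\label{s1}

We place blocks which realize the factors of (\ref{dec}) one after another around a solid torus, as is done with the plugins of \cite{BGH}. The blocks for dilations are the saddle-node passages of \cite{T}. It is enough to take $\delta=1/N$, with $N$ a large even integer, and to obtain $\|g-id\|_{C^r}=O(\delta)$. Choose $\eps\leq\delta$ such that $\omega(\eps)\leq\delta^{r+1}$, and apply Theorem \ref{t5}.

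Use coordinates $(\theta,y)$ with $\theta\in\R$ and $y=(x_2,\dots,x_n)\in[-3\varrho,3\varrho]^{n-1}$. Put
$$\Sigma(\theta,y)=(\theta+\delta,y),\qquad \psi_s(x)=(s+\sigma x_1,x_2,\dots,x_n),\qquad \sigma=\frac{\delta}{10\varrho}.$$
On each slab $j-1\leq\theta\leq j$ we define a map $g$ which is $O(\delta)$-close to identity in $C^r$, coincides with $\Sigma$ near both ends of the slab, and satisfies, for some $m_j$,
\begin{equation}\label{block}
g^{m_j}\circ\psi_{j-1}=\psi_j\circ G_j\quad\mbox{on }G_{j-1}\circ\dots\circ G_1(B^n).
\end{equation}
We write the formulas for the slab $0\leq\theta\leq1$ and a factor $G$.

{\em Type} (i). Let $\zeta(\theta)$ be a fixed smooth non-decreasing function, equal to $0$ for $\theta\leq0.4$ and to $1$ for $\theta\geq0.6$. According to the form of $G$, let $H$ be the map $\theta\mapsto\theta\pm\sigma\zeta(\theta)x_n$ or the map $x_i\mapsto(1-\zeta(\theta))x_i+\zeta(\theta)e(x_i)$. Put $g=H\circ\Sigma\circ H^{-1}$. The maps $H^{\pm1}$ are bounded in $C^{r+1}$, so $g-id=O(\delta)$ in $C^r$. Near the ends $H$ commutes with $\Sigma$, and $g^N\circ\psi_0=H\circ\psi_1=\psi_1\circ G$.

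{\em Type} (ii). Let $0\leq\chi(\theta)\leq1$ be a fixed smooth function, supported in $[0.4,0.6]$ and equal to $1$ near $1/2$. Let $g$ be the time-$\delta$ map of the flow
$$\dot\theta=1-\kappa\chi(\theta),\qquad \dot x_i=\gamma\kappa\chi(\theta)x_i,$$
the other coordinates being constant. Here $T=\lceil b\ln\eps^{-1}\rceil$, $\gamma=T^{-1}\ln\lambda\in[-1,1]$, and $\kappa\in[0,1)$ is determined by
$$\int_0^1\frac{\kappa\chi(\theta)\,d\theta}{1-\kappa\chi(\theta)}=T;$$
the integral increases from $0$ to $\infty$ with $\kappa$. The vector field is bounded in $C^r$, uniformly in $\kappa$ and $\gamma$. The passage through the slab takes time $1+T$ and multiplies $x_i$ by $e^{\gamma T}=\lambda$. So (\ref{block}) holds with $N(1+T)$ iterations.

{\em Type} (iii). Put $g=\Sigma\circ\psi_{1/2}\circ G\circ\psi_{1/2}^{-1}$. Then $\|g-\Sigma\|_{C^r}=O(\sigma^{-r}\omega(\eps))=O(\delta)$, and $g=\Sigma$ outside the strip $|\theta-1/2|\leq\delta/5$. An orbit which starts at $|\theta|\leq\delta/10$ visits this strip only at the time $N/2$. Hence $g^N\circ\psi_0=\psi_1\circ G$.

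\medskip
Now let $\theta\in\R/q\Z$. The iterates of $\psi_0(B^n)$ up to the time $m=m_1+\dots+m_q$ stay in the region $y\in[-\varrho,\varrho]^{n-1}$. Multiply $g-id$ by a fixed cut-off function of $y$ which equals $1$ in this region and vanishes near the boundary. The new map is still $O(\delta)$-close to identity, hence it is a diffeomorphism. By (\ref{block}), $g^m\circ\psi_0=\psi_0\circ F$ on $B^n$. Along these orbits $\theta$ increases strictly and makes one turn, and the first and last steps are shifts by $\delta$. So the orbits avoid the strip $|\theta|\leq\delta/10$ at the times $0<j<m$, and the sets $g^j(\psi_0(B^n))$, $0\leq j<m$, are pairwise disjoint.

Embed the solid torus in the interior of $D$ by a fixed smooth map which is affine near $\theta=0$ (thicken a closed plane curve which contains a straight segment), and extend $g$ by identity. Then $F$ is an affine return map of $g$, and $m\leq qN(1+T)$. If $F\in C^{r+\alpha}$, we can take $\eps=\delta^{(r+2)/\alpha}$, which gives (\ref{up}). If $F\in C^\infty$, then all the blocks are $C^\infty$. ~$\Box$

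\section{Proof of Theorem \ref{t2}}\label{s2}

An analytic map cannot be assembled from blocks. Instead, we use one polynomial flow which has an open set of periodic orbits, all of the same period, and which squeezes this set very strongly during one half of the period. We perturb its time-$\delta$ map by two entire vector fields and go around several times. Below, $\exp V$ is the time-one map of a vector field $V$.

\subsection{A model map}

Write $x=(\xi,u)\in\C\times\C^{n-1}$.

\begin{lemma}\label{l3}
There is a compact complex neighborhood $U'$ of $B^n$ such that for every $\eps>0$ one can find an integer $q$, a point $x^*\in\R^n$, a real polynomial vector field $V=\tau(u)\partial_\xi+Z(u)\partial_u$ with $Z(0)=0$, and a real entire map $h:\C\to\C^{n-1}$ with
\begin{equation}\label{hdec}
|h(\xi)|\leq Ce^{|{\rm Im}\,\xi|}(1+|\xi|)^{-3},
\end{equation}
for which the map $H=\exp(h(\xi)\partial_u)\circ\exp V$ has the following properties: $H^q$ is defined on $x^*+U'$, the sets $H^i(x^*+U')$, $0<i<q$, do not meet $x^*+U'$, and $|H^q(x^*+x)-x^*-F(x)|<\eps/2$ on $U'$.
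\end{lemma}

{\em Proof}. The first part follows the Anders\'en-Lempert method \cite{AL,FR}; see also \cite{BT} and the Lie algebra argument in \cite{BGH}. The maps $sF(0)+(F(sx)-F(0))/s$, together with a path of linear maps, join $F$ to the identity. We get a piecewise smooth path $F_s$ of real maps, holomorphic and injective in a common neighborhood of $B^n$. Its velocity field $\partial_sF_s\circ F_s^{-1}$ is holomorphic near $F_s(B^n)$.

A compact subset of $\R^n$ has a basis of polynomially convex compact neighborhoods in $\C^n$. By the Oka-Weil theorem, a function holomorphic near a polynomially convex compact set is a uniform limit of polynomials on it \cite[\S2.7]{Ho}. Divide the path into finitely many arcs such that, on each arc, the velocity fields are holomorphic near one such set, which contains all the $F_s(B^n)$ in its interior. Choose $U'$ so small that the $F_s(U')$ lie in these interiors too. Approximating the velocity by real polynomial fields, piecewise constant in $s$, we see that $F$ is a uniform limit on $U'$ of compositions of flows of real polynomial vector fields.

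The real polynomial fields of the two forms $\tau(u)\partial_\xi+Z(u)\partial_u$ and $h(\xi)\partial_u$ generate the Lie algebra of all real polynomial fields, because
$$[\xi^k\partial_{u_1},f(u)\partial_{u_j}]=\xi^k\frac{\partial f}{\partial u_1}\partial_{u_j},\qquad
[\xi^k\partial_{u_1},f(u)\partial_\xi]=\xi^k\frac{\partial f}{\partial u_1}\partial_\xi-k\xi^{k-1}f\,\partial_{u_1}.$$
By the product formulas for the flows of sums and brackets, $F$ is approximated on $U'$, as closely as we wish, by a composition $H_q\circ\dots\circ H_1$, where $H_j=\exp(h_j\partial_u)\circ\exp V_j$ and $V_j$, $h_j\partial_u$ are fields of these two forms. Let all the trajectories involved lie in the open polydisc of radius $M$.

We now make the factors equal by moving them to different places. Put $x^j=(\xi^j,u^j)=(3Mj,3Mj,0,\dots,0)$ for $1\leq j\leq q$. By Runge's theorem, there are real polynomials $\pi_j$ of one variable, with $\pi_j(0)=0$, which are arbitrarily close to $1$ on the disc of radius $M$ about $3Mj$, and to $0$ on the other $q-1$ such discs. With $x^{q+1}=x^1$ and $\pi_{q+1}=\pi_1$, put
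$$V=\sum_j\pi_j(u_1)\big(V_j(u-u^j)+(\xi^{j+1}-\xi^j)\partial_\xi\big),$$
$$h=\sum_j\pi_{j+1}(\xi)\big(h_j(\xi-\xi^{j+1})+u^{j+1}-u^j\big).$$
Then $H(x^j+x)$ is arbitrarily close to $x^{j+1}+H_j(x)$ for $x$ near $H_{j-1}\circ\dots\circ H_1(U')$. This gives all the assertions except (\ref{hdec}), with $x^*=x^1$. To get (\ref{hdec}), multiply $h$ by $(\sin(\kappa\xi)/(\kappa\xi))^{3+\deg h}$ with a sufficiently small $\kappa>0$. ~$\Box$

\medskip
Fix these data, a compact neighborhood $U\subset{\rm int}\,U'$ of $B^n$ (independent of $\eps$), and a polydisc $\Omega$ about the origin whose interior contains all the trajectories which make up $H^q$ on $x^*+U'$.

\subsection{A periodic flow}

Near the unit circle of the $(z_1,z_2)$-plane we use the polar angle $\theta$ and the coordinates $y_1=z_1^2+z_2^2-1$, $y_i=z_{i+1}$ $(2\leq i\leq n-1)$. The vector fields
$$\partial_\theta=z_1\partial_{z_2}-z_2\partial_{z_1},\quad e_1=(1+y_1)\partial_{y_1}=\tfrac12(z_1\partial_{z_1}+z_2\partial_{z_2}),\quad e_i=\partial_{y_i}\ (i\geq2)$$
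are polynomial in $z$. Let $\langle\cdot,\cdot\rangle$ be the standard bilinear form, and $z^2=\langle z,z\rangle$. For small $\mu>0$ put
$$X_0=-z_2\partial_{z_1}+\mu^2z_1\partial_{z_2}+2(1-\mu^2)z_1z_2\Big(e_1+\sum_{i\geq2}y_ie_i\Big)-3z_1\sum_{i\geq1}y_ie_i,$$
$$X=X_0-\tfrac1{36}(z^2-1)^2\langle X_0,z\rangle\,z .$$
The field $X$ is polynomial, its coefficients are bounded uniformly in $\mu$, and it is tangent to $\partial D$. We have
$$X_0y_1=z_1y_1\big(2(1-\mu^2)z_2-3-3y_1\big),\qquad X_0y_i=z_1y_i\big(2(1-\mu^2)z_2-3\big)\quad(i\geq2),$$
and $z^2-1=y_1+\sum_{i\geq2}y_i^2$. It follows that $X$ has the form
\begin{equation}\label{sys}
\dot\theta=a(\theta):=\mu^2\cos^2\theta+\sin^2\theta,\qquad \dot y=-\cos\theta\,\big(b(\theta)y+G(\sin\theta,y)\big),
\end{equation}
where $b=3-2(1-\mu^2)\sin\theta$, so $1\leq b\leq5$ for real $\theta$, and $G=O(|y|^2)$ is holomorphic and bounded uniformly in $\mu$.

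Let $\theta(t)$ be the solution with $\theta(0)=-\pi/2$. It makes a full turn in the time $T=2\pi/\mu$, and $\theta(T/2)=\pi/2$. Put
$$\lambda(t)=\exp\Big(-\int_0^tb\cos\theta\,dt\Big),\qquad \ell=\lambda(T/2)=\min\lambda .$$
Since $\int_0^{T/2}\cos\theta\,dt\geq\int_{-1}^1(\mu^2+s^2)^{-1}ds\geq1/\mu$, we have
\begin{equation}\label{ell}
\ell\leq e^{-1/\mu}.
\end{equation}
Let $Y(t,v)$ be the $y$-component of the solution with $Y(0,v)=v$, where $v$ lies in a small complex ball independent of $\mu$. On $[0,T/2]$ we have $\cos\theta\geq0$ and $\frac{d}{dt}|Y|\leq-\frac12|Y|\cos\theta$. Hence $\int_0^{T/2}|Y|\cos\theta\,dt\leq2|v|$, and the variational equation gives
\begin{equation}\label{var}
\partial_vY(t,v)=\lambda(t)\,(I+O(|v|)),
\end{equation}
uniformly in $t$ and $\mu$. System (\ref{sys}) is invariant under $(t,\theta)\mapsto(T-t,\pi-\theta)$, so $Y(T-t,v)=Y(t,v)$. Therefore all these solutions are $T$-periodic, and (\ref{var}) holds for all real $t$.

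By (\ref{var}), the map $L(v)=Y(T/2,v)/\ell=v+O(|v|^2)$ is invertible in a ball independent of $\mu$. For a small $\nu>0$, let $\Gamma(t,u)$ be the point with coordinates $\theta(t)$ and $y(t,u)=Y(t,L^{-1}(\nu u))$. Thus
\begin{equation}\label{ends}
y(0,u)=\nu u+O(|\nu u|^2),\qquad y(T/2,u)=\ell\nu u .
\end{equation}

The parameters will be chosen in the following order: first a small $\nu$, then a small $\eta$ and a large $K$, and finally $\delta\to0$. Constants $C$ and $O(\cdot)$ in the estimates on $\Omega$ do not depend on $\eta,K,\delta$, and $o(1)$ refers to $\delta\to0$. Let $\sigma=\delta/K$, let $N$ be the least even integer with $N\delta\geq2\pi(R+2)/\sigma$, and define $\mu$ by $T=N\delta$. Then
\begin{equation}\label{par}
N=O(K\delta^{-2}),\qquad \ell\leq e^{-(R+2)/\sigma}.
\end{equation}
Put $t_j=j\delta$, $a_j=a(\theta(t_j))$, $\lambda_j=\lambda(t_j)$, and define charts on $\Omega$ by
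$$\Gamma_j(\xi,u)=\Gamma(t_j+\sigma\xi,u).$$
We assume $K$ so large that $|\sigma\xi|\leq\delta/10$ on $\Omega$. Clearly, $\exp(\delta X)\circ\Gamma_j=\Gamma_{j+1}$ and $\Gamma_N=\Gamma_0$. By (\ref{sys}), $|\dot a|\leq C|a|$ and $|\dot y|\leq C|y|$, also for complex time. Together with (\ref{var}), this gives on $\Gamma_j(\Omega)$
\begin{equation}\label{est}
|a|\geq a_j/2,\quad |z_2|^2\leq Ca_j,\quad |y|+|\partial_ty|\leq C\lambda_j,\quad \|(\partial_uy)^{-1}\|\leq C/\lambda_j .
\end{equation}
Also, $\sum_{0\leq j<N}\delta a_j\leq2\int_0^T\dot\theta\,dt=4\pi$. The pull-back $\Gamma_j^*w$ of a field $w=\alpha\partial_\theta+\beta\partial_y$ is
\begin{equation}\label{pull}
\dot\xi=\frac{\alpha}{\sigma a},\qquad \dot u=(\partial_uy)^{-1}\Big(\beta-\frac{\alpha}{a}\,\partial_ty\Big).
\end{equation}

\subsection{The perturbation}

The first perturbation produces $\exp V$. It has the form
\begin{equation}\label{w1}
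w_1=\delta z_2^4(4-z^2)\Big(\sigma p_0\,\partial_\theta+\sum_{i,k}p_{ik}\,y_ke_i\Big).
\end{equation}
Take a smooth $\chi(t)\geq0$ with support in $(0,1)$ and integral $1$. For $0\leq t\leq1$ the map $(t,u)\mapsto(\theta,y)$ has an inverse defined for $|y|\leq c_1$, where $c_1>0$ does not depend on $\mu$ and $\nu$, and $z_2$ is bounded away from zero there. We take $\nu$ so small that $|y|\leq c_1/3$ on all $\Gamma_j(\Omega)$. Since $Z(0)=0$, Hadamard's lemma gives functions $\hat p_0,\hat p_{ik}$ of real $\theta$ and complex $y$, $|y|\leq c_1$, for which the components of (\ref{w1}) would be
$$\alpha=\delta\sigma\chi(t)\,a\,\tau(u),\qquad \beta=\delta\chi(t)\,(\partial_uy)Z(u).$$
We set these functions to zero for $\theta$ outside the arc $\theta([0,1])$. They are holomorphic in $y$, and are bounded together with their first derivatives, uniformly in $\mu$.

On the set $\{\theta\in\R,\ |y|\leq c_1/2\}$ each of these functions is a uniform limit of real polynomials in $\cos\theta$, $\sin\theta$ and $y$. Since $(\cos\theta,\sin\theta)=(z_1,z_2)(1+y_1)^{-1/2}$, it is also a uniform limit of real polynomials in $z$. Let $p_0,p_{ik}$ be such polynomials, $\eta$-close to $\hat p_0,\hat p_{ik}$. By the Arzel\`a-Ascoli theorem, they can be taken from a finite list which does not depend on $\mu$. Hence $w_1/\delta$ is bounded in $D_{R+1}$ as $\delta\to0$. We claim that on $\Omega$
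\begin{equation}\label{e1}
|\Gamma_j^*w_1-\delta\chi(t_j)V|\leq C\delta a_j(\eta+o(1)),\qquad 0\leq j<N .
\end{equation}
Indeed, $\Gamma_j(\xi,u)$ is $O(\delta)$-close to $\Gamma(t_j,u)$, so the values of the polynomials at the first point differ from those of $\hat p_0,\hat p_{ik}$ at the second by at most $\eta+o(1)$. If $t_j>1$, the latter values are zero, and (\ref{e1}) follows from (\ref{est}), (\ref{pull}), thanks to the factors $z_2^4$ and $y_k$. If $t_j\leq1$, then $a_j$ and $\lambda_j$ are bounded away from zero, and (\ref{e1}) follows from (\ref{pull}) and the definition of $\hat p_0,\hat p_{ik}$; the term with $\partial_ty$ is $O(\delta\sigma)$.

The second perturbation produces the shear:
$$w_2=\tfrac13\,\nu\ell\,(4-z^2)\sum_ih^i(-z_1/\sigma)\,e_i,$$
where $h^i$ are the components of $h$. By (\ref{hdec}) and (\ref{par}), $|w_2|\leq Ce^{-1/\sigma}$ in $D_{R+1}$. On $\Gamma_{N/2}(\Omega)$ we have $y=o(1)$, $z_1=-\sigma(\xi+o(1))$ and, by (\ref{ends}), $\partial_uy=\nu\ell(I+o(1))$. Therefore
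\begin{equation}\label{e2}
\Gamma_{N/2}^*w_2=h(\xi)\partial_u+o(1).
\end{equation}
Consider the other $j\in[0,N)$. If $\lambda_j\geq\delta^2$, then $|\Gamma_j^*w_2|\leq C\delta^{-2}e^{-1/\sigma}$ by (\ref{est}). If $\lambda_j<\delta^2$, then $z_1=\cos\theta(t_j)+O(\sigma)$ on $\Gamma_j(\Omega)$. Since $\ell\leq\lambda_j$, it follows from (\ref{hdec}) that
$$|\Gamma_j^*w_2|\leq C\big(1+|\cos\theta(t_j)|/\sigma\big)^{-3}.$$
Such $t_j$ lie in $[1,T-1]$, because $\lambda\geq e^{-5}$ on the rest of $[0,T]$. As $\dot\theta\geq1/2$ wherever $\cos^2\theta\leq1/2$, we get $|\cos\theta(t_j)|\geq c\min(1,|j-N/2|\delta)$ with an absolute constant $c>0$. Summing up and using (\ref{par}),
\begin{equation}\label{e3}
\sum_{j\neq N/2}\sup_\Omega|\Gamma_j^*w_2|\leq C\big(K^{-3}+N\sigma^3+N\delta^{-2}e^{-1/\sigma}\big)=CK^{-3}+o(1).
\end{equation}

Now put
$$g=\exp(\delta X)\circ\exp(w_1+w_2).$$
Both fields are real and tangent to $\partial D$, so $g$ is an analytic diffeomorphism of $D$. For small $\delta$ it is holomorphic in $D_R$, and $\delta^{-1}\sup_{D_R}|g-id|$ is bounded as $\delta\to0$. We have $g\circ\Gamma_j=\Gamma_{j+1}\circ\exp(\Gamma_j^*(w_1+w_2))$, as long as the trajectories stay in $\Omega$. Hence $g^N\circ\Gamma_0=\Gamma_0\circ\tilde H$, where $\tilde H$ is obtained by following the fields $\Gamma_j^*(w_1+w_2)$, $j=0,\dots,N-1$, each for unit time.

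Compare these fields with the model ones: $h\partial_u$ for $j=N/2$, and $\delta\chi(t_j)V$ for the other $j$. The model fields have a bounded sum of Lipschitz constants on $\Omega$, and they produce the map $H+o(1)$, since $\sum_j\delta\chi(t_j)\to1$. By (\ref{e1})--(\ref{e3}), the sum over $j$ of the differences is at most $C(\eta+K^{-3})+o(1)$. By Gronwall's inequality, the trajectories which start in $x^*+U'$ stay in $\Omega$ for $q$ rounds, and
\begin{equation}\label{close}
|\tilde H^i-H^i|\leq C(\eta+K^{-3})+o(1)\quad\mbox{on }x^*+U',\qquad 1\leq i\leq q .
\end{equation}

It remains to replace $\Gamma_0$ by the affine map
$$\psi_0(\xi,u)=(\sigma\xi,\,-1-\nu u_1/2,\,\nu u_2,\dots,\nu u_{n-1}).$$
By (\ref{ends}), $\Phi=\psi_0^{-1}\circ\Gamma_0$ satisfies $|\Phi-id|\leq C_\Omega\nu+o(1)$ on $\Omega$, where $C_\Omega$ depends only on $\Omega$. For small $\nu$, the inverse $\Phi^{-1}$ maps $x^*+U$ into $x^*+U'$. Put $\psi(x)=\psi_0(x^*+x)$ and $m=qN$. Then
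$$g_{m,\psi}(x)=\Phi\circ\tilde H^q\circ\Phi^{-1}(x^*+x)-x^* .$$
By Lemma \ref{l3} and (\ref{close}), this map is $\eps$-close to $F$ on $U$ when the parameters are chosen in the stated order.

For $0<j<m$ the set $g^j(\psi(B^n))$ does not meet $\psi(B^n)$. If $N$ does not divide $j$, the two sets have disjoint ranges of $\theta$. If $j=iN$, this follows from Lemma \ref{l3} and (\ref{close}). So $g_{m,\psi}$ is an affine return map. By (\ref{par}), $m\delta^2$ is bounded as $\delta\to0$, and dividing $\delta$ by a constant gives the theorem. ~$\Box$

\section{Proof of Theorem \ref{t3}}\label{s3}

A map close to identity almost preserves a vector field, so its periodic orbits of moderate length, other than fixed points, are almost degenerate. The exponentially accurate approximation by flows is due to Neishtadt \cite{N}. We use the interpolating vector fields and the complex-parameter argument of Gelfreich and Vieiro \cite{GV1,GV2}. We include a proof, since we need the error to be small relative to $|g(x)-x|$. For $g=id+X$ and $p\geq1$, put
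$$\Delta_i(x)=\sum_{j=0}^i(-1)^{i-j}\binom ij g^j(x),\qquad V=\sum_{i=1}^p\frac{(-1)^{i-1}}{i}\Delta_i,\qquad E=V\circ g-Dg\cdot V .$$

\begin{lemma}\label{l4}
Let $X$ be holomorphic near the closed complex ball of radius $\rho$ about $x$, with $|X|\leq\rho\kappa$ and $\|DX\|\leq\kappa$ in this ball. If $S\geq20$ and $(p+1)S\kappa\leq1$, then
$$|V(x)|\geq\tfrac56|X(x)|,\qquad |E(x)|\leq9(2/S)^p|X(x)| .$$
\end{lemma}

{\em Proof}. Replace $g$ by $g_s=id+sX$, $s\in\C$, $|s|\leq S$. The first $p+1$ iterates of $x$ stay in the ball, and $|X|$ grows along them by a factor at most $(1+S\kappa)^{p+1}<3$. So $|g_s^{j+1}(x)-g_s^j(x)|\leq3S|X(x)|$ for $j\leq p$. Consequently, $|\Delta_i|\leq3\cdot2^{i-1}S|X(x)|$ at $x$ and at $g_s(x)$ for $i\leq p$, and $|E(x)|\leq9\cdot2^pS|X(x)|$.

Let $\gamma(j)=g_s^j(x)$, regarded as a power series in $s$. From $\gamma(j+1)-\gamma(j)=sX(\gamma(j))$ it follows by induction on $i$ that the coefficient of $s^i$ in $\gamma(j)$ is a polynomial in $j$ of degree $\leq i$. The same is true for $g_s(\gamma(j))$. In particular, $\Delta_i(x)=O(s^i)$. On polynomials of degree $\leq p$, the combination of differences which defines $V$ equals the derivative at $j=0$. Hence, modulo $s^{p+1}$,
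$$V(x)=\gamma'(0),\qquad V(g_s(x))=(g_s\circ\gamma)'(0)=Dg_s(x)\gamma'(0),$$
that is, $E(x)=O(s^{p+1})$. At $s=1$, the Schwarz lemma gives the bound for $E$, and also $|\Delta_i(x)|\leq3(2/S)^{i-1}|X(x)|$. Since $\Delta_1=X$, this gives the bound for $V$. ~$\Box$

\medskip
In both cases of the theorem we deduce that, for small $\delta$ and a suitable $p$, everywhere in $D$
\begin{equation}\label{inv}
\|DX\|\leq\delta_1,\qquad |V|\geq|X|/2,\qquad |E|\leq\eta|X|,
\end{equation}
where $\delta_1=\delta$, $\eta=C\delta^r$ in case (a), and $\delta_1=C\delta$, $\eta=e^{-c/\delta}$ in case (b). In case (b), apply the lemma with $\rho=(R-2)/2$, $\kappa=\delta/\rho$, $S=20$ and $p=\lfloor1/(20\kappa)\rfloor-1$. In case (a), take $p=r$ and apply the lemma to the Taylor polynomial of $X$ at $x$ of degree $r-1$, with $\rho=1$, $\kappa=C\delta$ and $S=1/((r+1)\kappa)$. The first $r+1$ iterates of $x$ lie within $C|X(x)|$ of $x$, so passing from $X$ to its Taylor polynomial changes them by at most $C\delta|X(x)|^r\leq C\delta^r|X(x)|$. It does not change $Dg(x)$, since $r\geq2$. This proves (\ref{inv}).

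Choose $\cal U$ and $d>0$ such that every $\tilde F\in\cal U$ has a periodic point of least period $k$ at which $|\det(D\tilde F^k-I)|\geq d$. If $g_{m,\psi}\in\cal U$, then $g$ has an orbit $z_j=g^j(z_0)$ which is not a fixed point, with $z_M=z_0$ for $M=km$, and $|\det(Dg^M(z_0)-I)|\geq d$. The determinant is the same at all points of the orbit, so we may assume that $|X(z_j)|$ is largest at $j=0$. Note that $X(z_0)\neq0$. We have
$$(I-Dg^M(z_0))V(z_0)=\sum_{j=0}^{M-1}Dg^{M-1-j}(z_{j+1})E(z_j).$$
By (\ref{inv}), the least singular value of $I-Dg^M(z_0)$ is at most $2M\eta e^{M\delta_1}$, and the others are at most $2e^{M\delta_1}$. Hence
$$d\leq2^nM\eta\,e^{nM\delta_1}\leq2^n\frac{\eta}{\delta_1}\,e^{(n+1)M\delta_1},\qquad\mbox{i.e.}\qquad km\geq\frac1{(n+1)\delta_1}\ln\frac{d\,\delta_1}{2^n\eta}.$$
Substituting the values of $\delta_1$ and $\eta$, we obtain (a) and (b). ~$\Box$

\section{Proof of Theorem \ref{t4}}\label{s4}

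\subsection{Finite smoothness}

The idea is that the iterates of the ball have bounded total volume, so there is a direction in which they cannot produce fast oscillations of the Jacobian.

Put $s=r-1$ and $\beta=\max(0,1-s/n)$. The assumption on $M$ says that $\delta M(\delta)^\beta\to0$. Let ${\cal S}_\delta$ be the $C^r$-closure of the set of affine return maps with $\|g-id\|_{C^r}\leq\delta$ and $m\leq M(\delta)$. By Baire's theorem, it is enough to show that $\bigcap_{\delta<\delta_0}{\cal S}_\delta$ has empty interior for every $\delta_0$. Suppose that it contains a $C^r$-ball about a map $F_0\in C^\infty$. Fix a small $\delta$ and write $M=M(\delta)$. Below, $C$ depends only on $n$ and $r$.

For an affine return map $F=g_{m,\psi}$ as above,
$$\ln\det DF=\sum_{j<m}f\circ h_j,\qquad f=\ln\det Dg,\quad h_j=g^j\circ\psi .$$
Here $\|f\|_{C^s}\leq C\delta$, the norms $\|h_j\|_{C^r}$ are bounded in terms of $M$, and, by disjointness, $\sum_j\int_{B^n}|\det Dh_j|\leq{\rm vol}\,D$. Put $A_j=Dh_j^{\top}Dh_j+\kappa^2I$, with $\kappa=\kappa(M)>0$ so small that $\sqrt{\det A_j}\leq|\det Dh_j|+1/M$. For a unit vector $e$, let
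$$\rho_j(x,e)=\langle A_j(x)^{-1}e,e\rangle^{-1/2}.$$
This is the radial function of an ellipsoid, and the mean of $\rho_j^n$ over the unit sphere is $\sqrt{\det A_j(x)}$. Hence $\sum_j\rho_j^n\leq C$ at some point $(x,e)\in B^n\times S^{n-1}$.

The Lipschitz constants of $\rho_j$ and $Dh_j$ are bounded in terms of $M$. So we can choose, independently of $g,m,\psi$, finitely many disjoint balls $U_l\subset B^n$ with centers $x_l$, and unit vectors $e_l$, such that $\|Dh_j-Dh_j(x_l)\|\leq\kappa$ on $U_l$, and
\begin{equation}\label{good}
\sum_j\rho_j(x_l,e_l)^n\leq C\quad\mbox{for at least one }l .
\end{equation}
Take smooth $w_l\geq0$ with compact support in ${\rm int}\,U_l$ and integral $1$, and put
$$I_l(\varphi)=\lambda^s\int\varphi(x)\,w_l(x)\exp(-i\lambda\langle e_l,x\rangle)\,dx .$$
Let $l$ satisfy (\ref{good}), and evaluate $\rho_j$ and $A_j$ at $(x_l,e_l)$. The vector $v=\rho_j^2A_j^{-1}e_l$ satisfies $\langle v,e_l\rangle=1$ and $\langle A_jv,v\rangle=\rho_j^2$. Thus $\kappa|v|\leq\rho_j$, and $|Dh_j\,v|\leq2\rho_j$ on $U_l$. Integrate $I_l(f\circ h_j)$ by parts $s$ times in the direction $v$. The term which contains $D^sf$ is at most $C\delta\rho_j^s$. The other terms have amplitudes bounded in $C^1$, so they are $O(1/\lambda)$, uniformly in $g,m,\psi$. By (\ref{good}), $\sum_j\rho_j^s\leq CM^\beta$. Therefore
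\begin{equation}\label{osc}
\min_l|I_l(\ln\det DF)|\leq C\delta M^\beta+O(1/\lambda),
\end{equation}
and by continuity this holds for all $F\in{\cal S}_\delta$.

Now take cut-off functions $0\leq\chi_l\leq1$, supported in ${\rm int}\,U_l$ and equal to $1$ on the support of $w_l$, and let
$$F_\lambda(x)=F_0\Big(x+c\lambda^{-r}\sum_l\chi_l(x)\sin(\lambda\langle e_l,x\rangle)\,e_l\Big).$$
Then $\limsup_{\lambda\to\infty}\|F_\lambda-F_0\|_{C^r}\leq c\sup\|DF_0\|$. So there is $c>0$, independent of $\delta$, such that $F_\lambda\in{\cal S}_\delta$ for all large $\lambda$. On the support of $w_l$,
$$\ln\det DF_\lambda=\ln\det DF_0+c\lambda^{-s}\cos(\lambda\langle e_l,x\rangle)+O(\lambda^{-s-1}),$$
hence $I_l(\ln\det DF_\lambda)\to c/2$ for every $l$. By (\ref{osc}), $c/2\leq C\delta M(\delta)^\beta$, which is false for small $\delta$. This proves (a).

\subsection{Analytic case}

We compare metric entropies, following Kolmogorov and Vitushkin (see \cite{KT}). After decreasing $R$, we may consider only maps $g$ which are bounded in $D_R$. For an integer $l$, let ${\cal K}_l$ be the closure in $C^0(B^n)$ of the set of maps $g_{m,\psi}$, $\psi$ affine, for which $m$, $\sup_{D_R}|g|$ and the coefficients of $\psi^{\pm1}$ are bounded by $l$. For given $l$ and $m$, the map $g_{m,\psi}$ is a Lipschitz function of $\psi$ and of $g\in C^0(D)$. On $D$, the Taylor polynomial of degree $d$ approximates $g$ with error $O(l(2/R)^d)$, and such polynomials form a space of dimension $O(d^n)$. It follows that, for $\eps<\eps_l$, the set ${\cal K}_l$ can be covered by
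\begin{equation}\label{ent}
\exp\big(C\ln^{n+1}\eps^{-1}\big)
\end{equation}
sets of diameter $\eps$, where $C$ depends on $R$ and $n$, but not on $l$.

Let ${\cal E}_\rho$ be the Banach space of real maps $v$ which are bounded and holomorphic for $|{\rm Im}\,z_i|<\rho$, $1\leq i\leq n$. Suppose that the closed set $\{v\in{\cal E}_\rho:(id+v)|_{B^n}\in{\cal K}_l\}$ contains a ball of radius $\eta$. Consider the $\R^n$-valued trigonometric polynomials of period $1/n$ and degree $\leq d$ in each variable. They form a space of dimension at least $d^n$. A cube of periods lies in $B^n$, so by the maximum principle their ${\cal E}_\rho$-norm is at most $e^{c\rho d}$ times their $C^0(B^n)$-norm, where $c=2\pi n^2$. Thus ${\cal K}_l$ contains a translate of the $C^0$-ball of radius $\eta e^{-c\rho d}$ in this space. By comparison of volumes, covering it by sets of diameter $\eps=\eta e^{-2c\rho d}$ requires at least $e^{c\rho d^{n+1}}$ of them. Letting $d\to\infty$ and using (\ref{ent}), we get $c\rho\leq C(2c\rho)^{n+1}$.

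Choose $\rho$ so small that this inequality fails. By Baire's theorem, there is an arbitrarily small $v\in{\cal E}_\rho$ such that the diffeomorphism $F=id+v$ belongs to no ${\cal K}_l$. This proves (b). ~$\Box$

\end{document}
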